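\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oM}{\overline{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Asymptotically Optimal Sub-packetization for Private Information Retrieval from Uncoded Storage Constrained Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to a lower order term, how many packets per file a linear scheme needs in order to reach the capacity of uncoded Storage Constrained Private Information Retrieval (SC-PIR). Suppose that each of $N$ servers holds a fraction $M/N$ of a library of $K\geq3$ files, where $M\in\{2,\ldots,N-1\}$, and put $\oM=\min\{M,N-M\}$ and $m=\oM/\gcd(N,M)$. Zhu, Yan, Tang and Miao approximated the optimal sub-packetization $F^*$ within a factor $m$. We prove that, uniformly in $N$, $M$ and $K$,
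\[
F^*=\Big(\frac{N}{\oM}+\xi+O\big(\xi^{0.525}\big)\Big)(M-1),
\]
where $\xi\geq4$ solves $(\xi/4)^{\xi/2}=m$, so that $\xi\sim2\ln m/\ln\ln m$. The converse rests on a weighted form of Hadamard's inequality. Achievability rests on a Storage Design Array (SDA) obtained from a perturbed Paley matrix. The multiplicative gap between the resulting scheme and $F^*$ is bounded by an absolute constant, and it tends to $1$ as $N/\gcd(N,M)\to\infty$. We also give an elementary SDA with sub-packetization at most $(N/\oM+4\log_2m+11)(M-1)$.
\end{abstract}
\begin{IEEEkeywords}
Private information retrieval, uncoded storage, sub-packetization, storage design array, Hadamard's inequality, Paley matrix.
\end{IEEEkeywords}

\section{Introduction}
Private Information Retrieval (PIR), due to Chor \emph{et al.} \cite{Chor}, lets a user fetch one of $K$ files from $N$ servers in such a way that no single server can tell which file was wanted. The best possible ratio of the file size to the amount of downloaded data is the \emph{capacity}. Schemes that attain it cut every file into packets. Each packet brings some overhead, so their number, the \emph{sub-packetization}, is a second measure of efficiency. For servers that hold the entire library, Sun and Jafar \cite{SJ} found the capacity, and Tian \emph{et al.} \cite{TSC} attained it with $N-1$ packets.

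In Storage Constrained PIR (SC-PIR), a server has room for only a fraction $\mu=M/N$ of the library. Attia \emph{et al.} \cite{AKT} found the capacity under uncoded storage, using a design that places a part of each file on every one of the $\binom NM$ groups of $M$ servers. Woolsey \emph{et al.} \cite{WCJ1,WCJ2} showed that $N$ groups are enough, and Shrivastava and Sarvepalli \cite{SS} used $N/\gcd(N,M)$ groups.

The closest work to ours, and the strongest known to us, is that of Zhu, Yan, Tang and Miao \cite{ZYTM}. They expressed the optimal sub-packetization of capacity-achieving linear schemes as $\eta^*(M-1)$, where $\eta^*$ is the least number of groups that can be weighted so as to load all servers equally. With $\oM=\min\{M,N-M\}$, they proved $\eta^*\geq\lceil N/\oM\rceil$. They also introduced the Storage Design Array (SDA), and showed that a greedy SDA is within a factor $m=\oM/\gcd(N,M)$ of optimal. These bounds can be far apart. For $N=2M+1$, even the improved array of \cite{ZYTM} leaves $3\leq\eta^*\leq\lceil M/2\rceil+3$.

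Related questions have been studied for binary matrices. Brualdi \emph{et al.} \cite{BMR} considered the minimum rank of binary matrices with constant line sums, and J{\o}rgensen \cite{Jor} showed that each rank admits only finitely many densities. Determinant bounds on denominators, which underlie our converse, are a standard tool in this area \cite{AKPSS,AV}. Alon and V\~u \cite{AV} proved that the largest degree of an indecomposable regular multi-hypergraph on $k$ vertices is $k^{(1/2+o(1))k}$, and the same growth rate appears below. Their theorem supplies \emph{some} large degree, whereas SC-PIR requires a design for a \emph{prescribed} pair $(N,M)$. Shah \cite{Shah} realized every prescribed determinant up to $\Omega(2^k/k)$ by fixing most rows of a matrix and letting the remaining row encode the target. Our construction has a similar division into a fixed part and an encoding part. Finally, Kenyon's tilings of rectangles by squares \cite{Kenyon} are a precedent for replacing a greedy Euclidean recursion by a construction of logarithmic size.

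In this paper, we close the gap in \cite{ZYTM} asymptotically. Let $\xi\geq4$ solve $(\xi/4)^{\xi/2}=m$. Our results are the following.
\begin{enumerate}
\item We prove $\eta^*\geq N/\oM+\xi-O(\sqrt\xi)$. An explicit companion bound strictly improves the lower bound of \cite{ZYTM} whenever $\oM\nmid N$.
\item We give an elementary SDA with at most $N/\oM+4\log_2m+11$ distinct columns.
\item We construct an SDA with at most $N/\oM+\xi+O(\xi^{0.525})$ distinct columns.
\item We deduce that the multiplicative gap $m$ can be replaced by one that is bounded by an absolute constant and tends to $1$ as $N/\gcd(N,M)$ grows.
\end{enumerate}

Section \ref{sec:model} describes the model and the results taken from \cite{ZYTM}. Section \ref{sec:lower} proves the lower bound. Sections \ref{sec:log} and \ref{sec:paley} contain the two constructions, and the latter ends with the main theorem, Theorem \ref{thm:main}. Section \ref{sec:conc} concludes. One determinant estimate is deferred to the Appendix.

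We use the following conventions.
\begin{itemize}
\item $[a:b]=\{a,\ldots,b\}$, and an \emph{$M$-set} is a subset of $[1:N]$ of size $M$.
\item Vectors are columns, $\one$ is the all-one vector, $\one_{\cS}$ is the indicator vector of $\cS$, and $\mb u_n=\one_{[1:n]}\in\ZZ^N$, with $\mb u_0=\mb 0$.
\item All constants implied by $O(\cdot)$ are absolute.
\end{itemize}

\section{System Model}\label{sec:model}
We work in the model of \cite{ZYTM}. The files $W_1,\ldots,W_K$ are independent and uniform on $\mathbb F_q^L$, where the designer may choose $L$. There are $N$ non-colluding servers, each with room for $\mu KL$ symbols, and $M=\mu N$ is an integer.

\textbf{Storage Phase:} All files are cut in the same way into $F$ packets $W_{k,1},\ldots,W_{k,F}$, whose sizes may differ. Server $n$ keeps $Z_n=\{W_{k,i}:k\in[1:K],i\in\mathcal Z_n\}$ for some $\mathcal Z_n\subseteq[1:F]$.

\textbf{Retrieval Phase:} To obtain $W_\theta$, the user draws queries $Q_1^{[\theta]},\ldots,Q_N^{[\theta]}$ independently of the files. Server $n$ returns a function $A_n^{[\theta]}$ of $Q_n^{[\theta]}$ and $Z_n$. The queries and answers must determine $W_\theta$, and for each $n$ the distribution of $(Q_n^{[\theta]},A_n^{[\theta]},Z_n)$ must not depend on $\theta$.

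The rate is $L/D$, where $D=\sum_nH(A_n^{[\theta]}\mid Q_n^{[\theta]})$ is the download averaged over the queries. The capacity is $(1+M^{-1}+\cdots+M^{-(K-1)})^{-1}$ \cite{AKT}. A scheme is \emph{linear} if every answer is a list of linear combinations of stored packets, padded with zeros where necessary, whose coefficients are fixed by the query. Let $F^*$ be the least $F$ over all capacity-achieving linear schemes.

The cases $M=1$ and $M=N$ are covered by \cite{ZYTM}. For $1\leq M<N$, define
\begin{equation}\label{eq:par}
\oM=\min\{M,N-M\},\qquad m=\frac{\oM}{\gcd(N,M)},\qquad \xi\ln\frac\xi4=2\ln m\quad(\xi\geq4).
\end{equation}

\begin{Definition}[{\cite[Problem 1]{ZYTM}}]
The number $\eta^*=\eta^*(N,M)$ is the least $\eta$ for which there are $M$-sets $\cS_1,\ldots,\cS_\eta$ and positive reals $\alpha_1,\ldots,\alpha_\eta$ with
\begin{equation}\label{eq:cover}
\sum_{j=1}^\eta\alpha_j\one_{\cS_j}=\frac MN\one .
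\end{equation}
\end{Definition}
Adding the coordinates of \eqref{eq:cover} gives $\sum_j\alpha_j=1$. Passing to the complementary sets therefore shows that $\eta^*(N,M)=\eta^*(N,N-M)$. Since every $\alpha_j$ is at most $M/N$, it follows that $\eta^*\geq N/\oM$.

\begin{Definition}[Storage Design Array \cite{ZYTM}]
An $(N,M)$ SDA is an $N\times\frac N{\gcd(N,M)}$ array $\mb P$ of stars and blanks, with $M$ stars per column and $\frac M{\gcd(N,M)}$ stars per row. We write $\eta_{\mb P}$ for its number of distinct columns.
\end{Definition}
Weighting each distinct column by its frequency solves \eqref{eq:cover}, so $\eta^*\leq\eta_{\mb P}$. The next lemma is the only fact about retrieval that our theorems need.

\begin{Lemma}[{\cite[Theorems 1, 3 and 4]{ZYTM}}]\label{lem:ZYTM}
Let $M\in[2:N]$. Every $(N,M)$ SDA $\mb P$ yields, for every $K$, a capacity-achieving linear SC-PIR scheme with $F=\eta_{\mb P}\cdot(M-1)$. If $K\geq3$, then $F^*=\eta^*\cdot(M-1)$.
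\end{Lemma}

\begin{Remark}\label{rem:K2}
The hypothesis $K\geq3$ is not stated in \cite{ZYTM}, but the converse there uses three distinct file indices, and the hypothesis cannot be dropped. Take $(N,M,K)=(4,3,2)$, for which $\eta^*\cdot(M-1)=8$. Cut the desired file into equal packets $a_1,\ldots,a_4$ and the other file into $b_1,\ldots,b_4$. Server $n$ stores the packets whose index is not $n$. The user relabels servers and packets by one uniformly random permutation and then requests:
\[
\begin{array}{c|cccc}
\text{probability}&\text{server }1&\text{server }2&\text{server }3&\text{server }4\\\hline
1/3&a_2&a_3&a_4&a_1\\
2/3&\{a_2+b_3,\ a_3+b_4\}&\{a_1+b_4,\ a_4+b_3\}&b_4&b_3
\end{array}
\]
A server is asked for $a_x$, for $b_x$, or for $\{a_x+b_y,a_y+b_z\}$, each with probability $1/3$, where $(x,y,z)$ is a uniform ordering of its three indices. This distribution is unchanged when $a$ and $b$ are exchanged, so the scheme is private. Its rate is $4/(16/3)=3/4$, the capacity, although $F=4$.
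\end{Remark}

\section{A Determinant Lower Bound on Sub-packetization}\label{sec:lower}
In this section, we bound the excess
\[
\delta\triangleq\eta^*-N/\oM .
\]
The denominator $m$ must divide a determinant attached to an optimal solution of \eqref{eq:cover}. The task is to estimate that determinant in terms of $\delta$, which may be much smaller than $\eta^*$.

\subsection{Necessary Conditions on Optimal Storage Designs}
\begin{Lemma}\label{lem:nec}
If $m\geq2$, then there are $l\geq1$, reals $x_1,\ldots,x_l\in(0,\frac12]$, and matrices $\mb C,\mb C'\in\{0,\pm1\}^{l\times l}$ such that:
\begin{enumerate}
\item[P1.] $\sum_{j=1}^l(1-x_j)\leq\delta$;
\item[P2.] $|\det\mb C|\geq m$;
\item[P3.] every row $(c_1,\ldots,c_l)$ of $\mb C$ or $\mb C'$ satisfies $\sum_j|c_j|x_j\leq1$;
\item[P4.] every row of $\mb C'$ has at most $\sqrt l$ entries equal to $-1$, and $\operatorname{rank}(\mb C-\mb C')\leq\sqrt l$.
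\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
We may assume $M=\oM$. Take a solution of \eqref{eq:cover} with $\eta=\eta^*$ sets, and put $x_j=\alpha_jN/M$. Then
\[
\sum_{j=1}^\eta x_j\one_{\cS_j}=\one,\qquad0<x_j\leq1,\qquad\sum_{j=1}^\eta x_j=\frac NM,\qquad\sum_{j=1}^\eta(1-x_j)=\delta .
\]
The vectors $\one_{\cS_j}$ are linearly independent, since otherwise we could move the weights along a dependence until one of them vanished.

Call $\cS_j$ \emph{heavy} if $x_j>\frac12$ and \emph{light} otherwise. Heavy sets are pairwise disjoint. If all sets were heavy they would partition $[1:N]$, which would force $m=1$. Hence we may label the light sets $\cS_1,\ldots,\cS_l$ with $l\geq1$, and P1 holds.

In each heavy set $\cS_j$, pick a server that lies in the fewest light sets, say $d_j$ of them. The heavy sets are disjoint and all sets have size $M$, so $M\sum_jd_j\leq Ml$. That is,
\begin{equation}\label{eq:dj}
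\sum_{j>l}d_j\leq l .
\end{equation}
In the $N\times\eta$ incidence matrix of the sets, the rows of the picked servers are linearly independent. Extend them to a basis of the row space consisting of rows. With the heavy columns written first, this gives a nonsingular binary matrix
\[
\mb B=\begin{bmatrix}\mb I&\mb U\\\mb E&\mb V\end{bmatrix}
\]
in which each row of $\mb E$ contains at most one $1$. Put $\mb C=\mb V-\mb E\mb U$, so that $\det\mb C=\det\mb B$. (If no set is heavy, then $\mb C=\mb V=\mb B$.) The matrix $\mb B$ maps the weight vector to $\one$, so every $x_j\det\mb B$ is an integer by Cramer's rule. Thus $\frac NM\det\mb B$ is an integer. Hence $m$ divides $\det\mb B\neq0$, which proves P2.

Obtain $\mb U'$ from $\mb U$ by setting to zero the rows with $d_j>\sqrt l$, and put $\mb C'=\mb V-\mb E\mb U'$. By \eqref{eq:dj}, at most $\sqrt l$ rows are changed, and P4 follows.

A row of $\mb C$ or $\mb C'$ is either a row of $\mb V$, or the difference between the light parts of two rows whose servers lie in the same heavy set $\cS_j$. In the first case its weight is at most $1$. In the second case both light parts have weight $1-x_j<\frac12$. This proves P3.
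\end{IEEEproof}

The following estimate is proved in the Appendix.
\begin{Lemma}\label{lem:det}
In Lemma \ref{lem:nec}, put $t=\sum_{j=1}^l(1-x_j)$. Then $2\ln|\det\mb C|\leq t\ln(t/4)+O\big(\sqrt t\ln(4t)\big)$.
\end{Lemma}

\subsection{The Lower Bound}
\begin{Theorem}\label{thm:lower}
If $m\geq2$, then $\delta=\eta^*-N/\oM$ satisfies
\begin{equation}\label{eq:lower}
(4\delta)^{\delta}\geq m^2\qquad\text{and}\qquad\delta\geq\xi-O(\sqrt\xi).
\end{equation}
\end{Theorem}
\begin{IEEEproof}
With $t$ as in Lemma \ref{lem:det}, we have $\frac12\leq\frac l2\leq t\leq\delta$. Multiply column $j$ of $\mb C$ by $\sqrt{s_j}$, where $s_j=x_j+(1-x_j)/t$. By P3, every row then has squared length at most $2$. The weighted AM--GM inequality gives $s_j\geq t^{-(1-x_j)}$. By P2 and Hadamard's inequality,
\[
m^2t^{-t}\leq(\det\mb C)^2\prod_js_j\leq2^l\leq4^t .
\]
The first claim follows because $(4t)^t$ is increasing for $t\geq\frac12$.

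For the second claim we may assume $t<\xi$. Then P2 and Lemma \ref{lem:det} give
\[
\xi\ln(\xi/4)=2\ln m\leq t\ln(\xi/4)+O\big(\sqrt\xi\ln(4\xi)\big).
\]
Since $m\geq2$, we have $\xi>5$. Dividing by $\ln(\xi/4)$ yields $\xi\leq t+O(\sqrt\xi)\leq\delta+O(\sqrt\xi)$.
\end{IEEEproof}

\begin{Remark}
If $\oM\nmid N$, then $m\geq2$, and the first inequality in \eqref{eq:lower} forces $\delta\geq1$. Hence $\eta^*\geq\lceil N/\oM\rceil+1$, and the bound $\lceil N/\oM\rceil$ of \cite{ZYTM} is attained only when $\oM\mid N$.
\end{Remark}

\section{Storage Design Arrays with Logarithmic Excess}\label{sec:log}
This section gives our first construction. Its main lemma allows the servers to have unequal loads, which will be essential in Section \ref{sec:paley}.

\subsection{Reduction to Balanced Parameters}
Call a pair $(N,M)$ \emph{reduced} if $\gcd(N,M)=1$ and $2M\leq N<3M$.

\begin{Definition}
For a reduced pair $(N,M)$ and $\mb y\in\ZZ^N$, put $T(\mb y)=\frac1M\sum_ny_n$, and let $\cL=\{\mb y\in\ZZ^N:T(\mb y)\in\ZZ\}$. The \emph{signed cost} $\kappa(\mb y)$ is the least number of terms in a representation
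\[
\mb y=\sum_j\gamma_j\one_{\cS_j}
\]
with $M$-sets $\cS_j$ and integers $\gamma_j$. The \emph{cost} $\kappa^+(\mb y)$ is defined in the same way with nonnegative integers $\gamma_j$. Each is infinite if no representation exists.
\end{Definition}
Every representation satisfies $\sum_j\gamma_j=T(\mb y)$. Both costs are subadditive. Multiplying $\mb y$ by an integer does not increase $\kappa$, and multiplying it by a positive integer does not increase $\kappa^+$.

The next lemma collects three operations already used in \cite{ZYTM}.
\begin{Lemma}\label{lem:reduce}
Let $1\leq M<N$, $d=\lfloor N/\oM\rfloor$ and $N'=\frac N{\gcd(N,M)}-(d-2)m$. Then $(N',m)$ is reduced, and there is an $(N,M)$ SDA $\mb P$ with
\[
\eta_{\mb P}\leq d-2+\kappa^+(m\one),
\]
where the cost refers to the pair $(N',m)$.
\end{Lemma}
\begin{IEEEproof}
Put $g=\gcd(N,M)$. The pair is reduced because $\gcd(N/g,m)=1$ and $d=\lfloor(N/g)/m\rfloor$. Note that $d\geq2$. Take an optimal nonnegative representation of $m\one\in\ZZ^{N'}$, and add $d-2$ disjoint groups of $m$ new servers, each group with coefficient $m$. The coefficients now sum to $N/g$. Writing each set as a column, repeated as often as its coefficient, gives a square array of order $N/g$ with $m$ stars in every row and column. Stacking $g$ copies gives an $(N,\oM)$ SDA. If $M\neq\oM$, exchange stars and blanks.
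\end{IEEEproof}

\subsection{Construction by Repeated Halving}
We begin with McNaughton's wrap-around rule \cite{McN}, an integral form of the filling criterion in \cite{WCJ2}:
\begin{equation}\label{eq:fill}
\mb y\in\cL\ \text{ and }\ 0\leq y_n\leq T(\mb y)\text{ for all }n\quad\Longrightarrow\quad\kappa^+(\mb y)\leq T(\mb y).
\end{equation}
To see this, list each server $n$ exactly $y_n$ times in succession, and deal the list cyclically into $T(\mb y)$ sets. Each set receives $M$ servers, and they are distinct because $y_n\leq T(\mb y)$.

\begin{Example}
Let $(N,M)=(23,11)$. The table describes a decomposition $11\cdot\one=\mb a^{(0)}+2\mb a^{(1)}+4\mb a^{(2)}+8\mb a^{(3)}$.
\[
\begin{array}{c|cccc}
\text{number of servers}&\mb a^{(0)}&\mb a^{(1)}&\mb a^{(2)}&\mb a^{(3)}\\\hline
10&1&1&2&0\\
8&1&1&0&1\\
3&3&0&0&1\\
2&3&2&1&0\\\hline
T(\mb a^{(i)})&3&2&2&1
\end{array}
\]
By \eqref{eq:fill}, it gives an SDA with at most $3+2+2+1=8$ distinct columns, hence sub-packetization at most $80$. The greedy and improved arrays of \cite{ZYTM} give $130$ and $90$.
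\end{Example}

A binary decomposition of this kind exists whenever the loads are roughly balanced.
\begin{Lemma}\label{lem:halve}
Let $(N,M)$ be reduced, $\mb y\in\cL$ and $T=T(\mb y)\geq1$. If $T/4\leq y_n\leq3T/4$ for all $n$, then $\kappa^+(\mb y)\leq4\log_2T+6$.
\end{Lemma}
\begin{IEEEproof}
We first show that every $\mb z\in\cL$ can be written as
\begin{equation}\label{eq:step}
\mb z=\mb a+2\mb z',\qquad\mb a,\mb z'\in\cL,\qquad0\leq a_n\leq T(\mb a)\leq4\ \text{ for all }n.
\end{equation}
Choose $b\in\{3,4\}$ with $b\equiv T(\mb z)\pmod2$, and start from $a_n=z_n\bmod2\in\{0,1\}$. The sum of the $a_n$ is at most $N\leq bM$ and has the parity of $bM$. Now raise entries by $2$, one at a time, keeping each at most $b$. When no entry can be raised, the sum is at least $(b-1)N\geq bM$. So at some moment the sum equals $bM$, and we stop there. Then $\mb z'=(\mb z-\mb a)/2$ is integral and $T(\mb z')=(T(\mb z)-b)/2\in\ZZ$. This proves \eqref{eq:step}.

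Let $h\geq0$ be the least integer with $s\triangleq T/2^h<24$. Applying \eqref{eq:step} $h$ times gives
\[
\mb y=\sum_{i=0}^{h-1}2^i\mb a^{(i)}+2^h\mb y' .
\]
If $h\geq1$, then $T\geq12\cdot2^h$. Both $y_n$ and $T-y_n$ are at least $T/4$, while both $a_n^{(i)}$ and $T(\mb a^{(i)})-a_n^{(i)}$ are at most $4$. Hence both $2^hy'_n$ and $2^h(T(\mb y')-y'_n)$ exceed $T/4-4\cdot2^h\geq-2^h$. By integrality, $0\leq y'_n\leq T(\mb y')$. This also holds if $h=0$. Since $T(\mb y')\leq s$, \eqref{eq:fill} gives
\[
\kappa^+(\mb y)\leq4h+s=4\log_2T+(s-4\log_2s).
\]
The last bracket is convex in $s$ and is less than $6$ at $s=1$ and at $s=24$.
\end{IEEEproof}

\begin{Theorem}\label{thm:log}
For $1\leq M<N$, there is an $(N,M)$ SDA $\mb P$ with $\eta_{\mb P}\leq N/\oM+4\log_2m+11$.
\end{Theorem}
\begin{IEEEproof}
For the pair $(N',m)$ of Lemma \ref{lem:reduce}, we have $T(m\one)=N'\in[2m,3m)$. Lemma \ref{lem:halve} gives $\kappa^+(m\one)\leq4\log_2(3m)+6<4\log_2m+13$.
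\end{IEEEproof}

For instance, when $(N,M)=(2001,1000)$, Lemma \ref{lem:halve} gives at most $49$ distinct columns. The two arrays of \cite{ZYTM} have $1002$ and $503$.

\section{Capacity-Achieving Schemes with Asymptotically Optimal Sub-packetization}\label{sec:paley}
To meet Theorem \ref{thm:lower}, almost all columns must come from a binary matrix with nearly the largest possible determinant. We first show that negative coefficients can be allowed at little expense. We then describe the matrix and use it to represent $M\one$.

\subsection{Signed Representations}
\begin{Lemma}\label{lem:signed}
Let $(N,M)$ be reduced.
\begin{enumerate}
\item[(a)] If $B\geq1$ is an integer and $\mb y\in[-B:B]^N$ has coordinate sum zero, then $\kappa(\mb y)\leq8\log_2(12B)+12$.
\item[(b)] If $r=\kappa(M\one)$, then $\kappa^+(M\one)\leq r+4\log_2(12r)+6$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
(a) Put $T=12B$. Choose $\mb z\in\cL$ with $T(\mb z)=T$ and all entries equal to $\lfloor MT/N\rfloor$ or $\lceil MT/N\rceil$. These entries lie in $[4B,6B]$, so the entries of $\mb z+\mb y$ lie in $[3B,7B]$. Apply Lemma \ref{lem:halve} to $\mb z+\mb y$ and to $\mb z$, and subtract.

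(b) Write $M\one=\sum_{j=1}^r\gamma_j\one_{\cS_j}$, so that $\sum_j\gamma_j=N$. Let $w=\lceil N/(12r)\rceil$ and $\gamma_j=w\gamma_j'+\beta_j$ with $\beta_j\in[0:w-1]$. Then $\sum_j\beta_j\leq N/12$, and
\[
M\one=\sum_{j=1}^r\beta_j\one_{\cS_j}+w\mb y,\qquad\mb y=\sum_{j=1}^r\gamma'_j\one_{\cS_j}\in\cL .
\]
With $T=T(\mb y)$, we obtain
\[
\frac{11N}{12}\leq wT\leq N,\qquad\frac N4\leq M-\frac N{12}\leq wy_n\leq M\leq\frac N2 .
\]
Therefore $1\leq T\leq12r$ and $T/4\leq y_n\leq3T/4$. Apply Lemma \ref{lem:halve} to $\mb y$.
\end{IEEEproof}

\subsection{A Perturbed Paley Matrix}
Paley's matrices \cite{Paley} have large determinants. We also need the quotient by the row lattice to have few generators, and we achieve this by adding a cyclic shift.

\begin{Lemma}\label{lem:paley}
For every prime $k\geq29$, there is a matrix $\mb A\in\{0,1\}^{k\times k}$, with row lattice $\Lambda\subseteq\ZZ^k$, such that:
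\begin{enumerate}
\item[A1.] all singular values of $\mb A$ are at least $\frac{\sqrt k-3}2\geq1$, so that $\Delta\triangleq|\det\mb A|\geq\big(\frac{\sqrt k-3}2\big)^k$;
\item[A2.] $\ZZ^k/\Lambda\cong\ZZ_{\Delta_1}\times\ZZ_{\Delta_2}\times\ZZ_{\Delta_3}$ for positive integers with $\Delta_1\Delta_2\Delta_3=\Delta$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Let $\mb\Pi$ be the cyclic shift matrix of order $k$, and let $\mb J$ be the all-one matrix. Put $\mb H=\sum_r\mb\Pi^r$, where $r$ runs over the quadratic non-residues modulo $k$, and define
\[
\mb A=\mb H+\mb\Pi .
\]
This matrix is binary because $1$ is a quadratic residue.

Circulant matrices are normal and are diagonalized by the Fourier vectors. On $\one$, the eigenvalue of $\mb A$ is $(k+1)/2$. On every other Fourier vector, the evaluation of the quadratic Gauss sum shows that $\mb H$ has eigenvalue $(-1\pm\sqrt{k^*})/2$, where $k^*=(-1)^{(k-1)/2}k$. The eigenvalues of $\mb\Pi$ have modulus $1$, and A1 follows.

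The numbers $(-1\pm\sqrt{k^*})/2$ are the roots of $X^2+X+c$, where $c=(1-k^*)/4\in\ZZ$. So $\mb H^2+\mb H+c\mb I$ is an integer circulant that vanishes on $\one^\perp$, that is, an integer multiple of $\mb J$. Identify $\ZZ^k$ with the ring $\ZZ[\mb\Pi]$ of integer circulants through their first rows. Then $\Lambda$ is the ideal $(\mb A)$, and the ideal $(\mb J)$ equals $\ZZ\mb J$. Modulo $(\mb A,\mb J)$ we have $\mb H=-\mb\Pi$, and hence $\mb\Pi^2=\mb\Pi-c\mb I$. It follows that $\mb I$, $\mb\Pi$ and $\mb J$ generate $\ZZ^k/\Lambda$ as an additive group. An abelian group of order $\Delta$ with three generators has the form stated in A2.
\end{IEEEproof}

\subsection{Construction of the Storage Design Array}
\begin{Lemma}\label{lem:core}
Let $(N,M)$ be reduced, let $k$ and $\Delta$ be as in Lemma \ref{lem:paley}, and put $B=40k^2$. If $B^2\leq N$ and $BN<\Delta$, then $\kappa(M\one)\leq k+O(\log^2k)$.
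\end{Lemma}
\begin{IEEEproof}
Call a vector \emph{small} if it lies in $[-B:B]^N$ and has coordinate sum zero. By Lemma \ref{lem:signed}(a), a small vector has signed cost $O(\log k)$. It therefore suffices to write $M\one$ as an integer combination of $k+1$ indicators of $M$-sets and $O(\log k)$ small vectors.

\emph{Step 1: Moving the load to few servers.}
Write $N=Bn_1+n_2$ and $M=Bn_3+n_4$ with $n_2,n_4\in[0:B-1]$. The vectors
\[
\mb d_1=\mb u_N-B\mb u_{n_1}-\mb u_{n_2},\qquad\mb d_2=\mb u_M-B\mb u_{n_3}-\mb u_{n_4}
\]
are small. With $(c_1,c_2,c_3,c_4)=(BM,M,-BN,-N)$, we have
\begin{equation}\label{eq:s1}
M\one=N\mb u_M+M\mb d_1-N\mb d_2+\mb y,\qquad\mb y=\sum_{f=1}^4c_f\mb u_{n_f}.
\end{equation}
Here $\sum_{f=1}^4n_fc_f=0$. The hypotheses give $n_f\leq N/B$ and $|c_f|<\Delta$.

\emph{Step 2: Splitting into three digits.}
For $f\in[1:4]$, expand $|c_f|$ in mixed radix and restore the sign, to get
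\[
c_f=c_{f,1}+\Delta_1c_{f,2}+\Delta_1\Delta_2c_{f,3},\qquad|c_{f,i}|<\Delta_i .
\]
Put $\sigma_i=\sum_{f=1}^4n_fc_{f,i}$, so that $\sigma_1+\Delta_1\sigma_2+\Delta_1\Delta_2\sigma_3=0$. The carries
\[
\tau_1=\frac{\sigma_1}{\Delta_1},\qquad\tau_2=\frac{\sigma_1+\Delta_1\sigma_2}{\Delta_1\Delta_2}=-\sigma_3
\]
are integers of absolute value at most $4N/B$. Define two further terms by
\begin{align*}
n_5&=|\tau_1|,&(c_{5,1},c_{5,2},c_{5,3})&=\sgn(\tau_1)\cdot(-\Delta_1,1,0),\\
n_6&=|\tau_2|,&(c_{6,1},c_{6,2},c_{6,3})&=\sgn(\tau_2)\cdot(0,-\Delta_2,1).
\end{align*}
From now on, $f$ runs over $[1:6]$ and $i$ over $[1:3]$. Direct substitution gives
\begin{equation}\label{eq:zero}
\sum_fn_fc_{f,i}=0,\qquad|c_{f,i}|\leq\Delta_i,\qquad\sum_fn_f\leq\frac{12N}B .
\end{equation}
Since $c_{f,1}+\Delta_1c_{f,2}+\Delta_1\Delta_2c_{f,3}=0$ for $f=5,6$, we also have
\begin{equation}\label{eq:s2}
\mb y=\mb y_1+\Delta_1\mb y_2+\Delta_1\Delta_2\mb y_3,\qquad\mb y_i=\sum_fc_{f,i}\mb u_{n_f}.
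\end{equation}

\emph{Step 3: Building $k$ sets from $\mb A$.}
By A2, there are vectors $\mb p_i\in[0:\Delta_i-1]^k$ such that the map $\mb z\mapsto(\mb z^\top\mb p_i\bmod\Delta_i)_{i=1}^3$ from $\ZZ^k$ to $\prod_i\ZZ_{\Delta_i}$ is onto and has kernel $\Lambda$. Let $\mb a_1^\top,\ldots,\mb a_k^\top$ be the rows of $\mb A$. Every coset of $\Lambda$ meets the parallelepiped $\{\sum_r\lambda_r\mb a_r:0\leq\lambda_r<1\}\subseteq[0,k)^k$. Hence we can choose $\mb z_f\in[0:k-1]^k$ with
\begin{equation}\label{eq:zf}
\mb z_f^\top\mb p_i\equiv c_{f,i}\pmod{\Delta_i}\qquad\text{for all }f,i.
\end{equation}
By \eqref{eq:zero} and \eqref{eq:zf}, the vector $\sum_fn_f\mb z_f$ lies in $\Lambda$, say
\begin{equation}\label{eq:psi}
\sum_fn_f\mb z_f=\sum_{r=1}^k\psi_r\mb a_r,\qquad\psi_r\in\ZZ .
\end{equation}
By A1 and the bound $\|\mb z_f\|_2\leq k^{3/2}$,
\[
\sum_r|\psi_r|\leq\sqrt k\,\Big\|\sum_fn_f\mb z_f\Big\|_2\leq\frac{12k^2N}B .
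\]
Let $h=\lceil\log_2k\rceil$, and write $\mb z_f=\sum_{s=0}^{h-1}2^s\mb z_{f,s}$ with $\mb z_{f,s}\in\{0,1\}^k$. Then
\[
\sum_r|\psi_r|+\sum_{f,s}2^sn_f\leq\frac{12(k^2+2k)N}{40k^2}\leq\frac N3\leq\min\{M,N-M\}.
\]
So there are pairwise disjoint sets of servers $\mathcal T_r$ and $\mathcal R_{f,s}$ such that:
\begin{itemize}
\item $|\mathcal T_r|=|\psi_r|$, with $\mathcal T_r\subseteq[1:M]$ if $\psi_r>0$ and $\mathcal T_r\subseteq[M+1:N]$ if $\psi_r<0$;
\item $|\mathcal R_{f,s}|=2^sn_f$ and $\mathcal R_{f,s}\subseteq[M+1:N]$.
\end{itemize}
Define the $N\times k$ matrices
\[
\mb Y=-\sum_r\sgn(\psi_r)\one_{\mathcal T_r}\mb a_r^\top,\qquad
\mb X=\mb u_M\one^\top+\mb Y+\sum_{f,s}\one_{\mathcal R_{f,s}}\mb z_{f,s}^\top .
\]
Each of the first $M$ rows of $\mb X$ is $\one^\top$ or some $(\one-\mb a_r)^\top$. Each other row is zero, some $\mb a_r^\top$, or some $\mb z_{f,s}^\top$. Thus $\mb X$ is binary. By \eqref{eq:psi}, all its column sums equal $M$, so its $k$ columns are indicators of $M$-sets.

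\emph{Step 4: Assembling the representation.}
The vectors $\mb g_{f,s}=2^s\mb u_{n_f}-\one_{\mathcal R_{f,s}}$ are small. Put
\begin{equation}\label{eq:Xp}
\mb X'\triangleq\mb X-\mb u_M\one^\top+\sum_{f,s}\mb g_{f,s}\mb z_{f,s}^\top=\mb Y+\sum_f\mb u_{n_f}\mb z_f^\top .
\end{equation}
The columns of $\mb X'$ have sum zero, and its entries have absolute value at most $6k$. The rows of $\mb Y$ lie in $\Lambda$, so \eqref{eq:zf} gives $\mb X'\mb p_i\equiv\mb y_i\pmod{\Delta_i}$. Hence
\[
\mb e_i\triangleq(\mb y_i-\mb X'\mb p_i)/\Delta_i
\]
is an integer vector. By \eqref{eq:zero}, it has sum zero and its entries have absolute value at most $6+6k^2\leq B$. So $\mb e_i$ is small. With $\mb v=\mb p_1+\Delta_1\mb p_2+\Delta_1\Delta_2\mb p_3$, equations \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:Xp} combine to give
\[
M\one=\mb X\mb v+(N-\one^\top\mb v)\mb u_M+M\mb d_1-N\mb d_2+\sum_{f,s}(\mb z_{f,s}^\top\mb v)\mb g_{f,s}+\Delta_1\mb e_1+\Delta_1\Delta_2\mb e_2+\Delta\mb e_3 .
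\]
This is an integer combination of $k+1$ indicators of $M$-sets and $6h+5$ small vectors, as required.
\end{IEEEproof}

To choose $k$, we use the theorem of Baker, Harman and Pintz \cite{BHP}: for all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.

\begin{Theorem}\label{thm:upper}
For $1\leq M<N$, there is an $(N,M)$ SDA $\mb P$ with $\eta_{\mb P}\leq N/\oM+\xi+O(\xi^{0.525})$.
\end{Theorem}
\begin{IEEEproof}
Theorem \ref{thm:log} covers all $m$ below any fixed constant, so let $m$ be large. By \cite{BHP}, there is a prime $k$ with
\[
\xi+\sqrt\xi\leq k\leq\xi+3\xi^{0.525}.
\]
By A1 and \eqref{eq:par},
\[
\ln\Delta\geq\frac k2\ln\frac k4+k\ln\Big(1-\frac3{\sqrt k}\Big)\geq\ln m+\frac{\sqrt\xi}2\ln\frac\xi4-O(\sqrt\xi).
\]
Thus $\Delta>120k^2m$ for large $m$. Also $1600k^4\leq2m$ for large $m$, because $k=O(\ln m)$. The pair $(N',m)$ of Lemma \ref{lem:reduce} has $2m\leq N'<3m$, so it satisfies both hypotheses of Lemma \ref{lem:core}. That lemma and Lemma \ref{lem:signed}(b) give $\kappa^+(m\one)\leq k+O(\log^2k)$. Lemma \ref{lem:reduce} completes the proof.
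\end{IEEEproof}

\subsection{Optimality of the Sub-packetization}
\begin{Theorem}\label{thm:main}
Let $K\geq3$ and $M\in[2:N-1]$, and let $\oM$, $m$ and $\xi$ be given by \eqref{eq:par}. The optimal sub-packetization of capacity-achieving linear SC-PIR schemes satisfies
\begin{equation}\label{eq:main}
\frac N{\oM}+\xi-O(\xi^{1/2})\leq\frac{F^*}{M-1}\leq\frac N{\oM}+\xi+O(\xi^{0.525}).
\end{equation}
Moreover, the scheme given by the SDA of Theorem \ref{thm:upper} has sub-packetization $F$ with
\begin{equation}\label{eq:gap}
1\leq\frac F{F^*}\leq1+O\big((\eta^*)^{-0.475}\big).
\end{equation}
In particular, $F/F^*$ is bounded by an absolute constant, and it tends to $1$ as $N/\gcd(N,M)\to\infty$.
\end{Theorem}
\begin{IEEEproof}
By Lemma \ref{lem:ZYTM}, $F^*/(M-1)=\eta^*\leq\eta_{\mb P}=F/(M-1)$. The upper bound in \eqref{eq:main} is Theorem \ref{thm:upper}. The lower bound is Theorem \ref{thm:lower} if $m\geq2$, and it follows from $\eta^*\geq N/\oM$ if $m=1$, since then $\xi=4$.

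These bounds give $\eta_{\mb P}-\eta^*=O(\xi^{0.525})$ and $\xi=O(\eta^*)$, which imply \eqref{eq:gap}. Finally, $N/\gcd(N,M)=(N/\oM)\cdot m$. If this product is large, then $N/\oM$ or $\xi$ is large, and so is $\eta^*$.
\end{IEEEproof}

\begin{Remark}
Solving \eqref{eq:par} for $\xi$ shows that, as $m\to\infty$ and uniformly in $N$,
\[
\frac{F^*}{M-1}=\frac N{\oM}+\frac{2\ln m}{\ln\ln m-\ln\ln\ln m-\ln2+o(1)}.
\]
For $N=2M+1$, the range $3\leq\eta^*\leq\lceil M/2\rceil+3$ from \cite{ZYTM} thus narrows to $\eta^*\sim2\ln M/\ln\ln M$. Lemma \ref{lem:core} applies only to very large systems, since it needs $N\geq1600k^4$. For systems of moderate size, one should take the best of the array in Theorem \ref{thm:log} and the arrays in \cite{ZYTM}.
\end{Remark}

\section{Conclusion}\label{sec:conc}
For $K\geq3$ files, we have shown that the optimal sub-packetization of capacity-achieving linear SC-PIR schemes, divided by $M-1$, is the sum of a covering term $N/\oM$ and an arithmetic term $\xi\sim2\ln m/\ln\ln m$, up to an error $O(\xi^{0.525})$. Storage design arrays attain this value up to the same error. The exact value of $\eta^*$ for general $(N,M)$ remains open. So does the optimum for $K=2$, where our constructions still apply but Remark \ref{rem:K2} shows that fewer than $\eta^*\cdot(M-1)$ packets can suffice.

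\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem:det}}
We combine column scaling with the classical device of centering a binary matrix at $\frac12$. Let $\mathcal I=\{j\in[1:l]:x_j\leq l^{-1/2}\}$, and put
\[
s_j=\begin{cases}1,&j\in\mathcal I,\\3\sqrt l\,x_j,&j\notin\mathcal I,\end{cases}\qquad
\mb S=\operatorname{diag}(\sqrt{s_1},\ldots,\sqrt{s_l}),\qquad
\mb G=\mb C\mb S,\qquad\mb G'=\Big(\mb C'-\tfrac12\one\one_{\mathcal I}^\top\Big)\mb S .
\]
By P4, $\rho\triangleq\operatorname{rank}(\mb G-\mb G')\leq\sqrt l+1$.

By P3, the columns outside $\mathcal I$ contribute at most $3\sqrt l$ to the squared length of any row of $\mb G$ or $\mb G'$. Within $\mathcal I$, a row of $\mb G'$ has entries $\pm\frac12$, except for at most $\sqrt l$ entries equal to $-\frac32$. The Frobenius norms therefore satisfy
\[
\|\mb G\|_{\mathrm F}^2\leq4l^2,\qquad\|\mb G'\|_{\mathrm F}^2\leq lR,\qquad\text{where }R=\frac l4+5\sqrt l\geq1 .
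\]
Choose an orthonormal basis $\mb o_1,\ldots,\mb o_l$ of $\mathbb R^l$ whose first $l-\rho$ vectors lie in the kernel of $\mb G-\mb G'$. Then
\begin{align}
(\det\mb G)^2&\overset{(a)}{\leq}\prod_{i\leq l-\rho}\|\mb G'\mb o_i\|_2^2\prod_{i>l-\rho}\|\mb G\mb o_i\|_2^2
\overset{(b)}{\leq}\Big(\frac{lR}{l-\rho}\Big)^{l-\rho}(4l^2)^\rho\notag\\
&\overset{(c)}{\leq}R^l(4el^2)^\rho
\overset{(d)}{\leq}\Big(\frac l4\Big)^le^{O(\sqrt l\ln(2l))},\label{eq:G}
\end{align}
where $(a)$ is Hadamard's inequality; $(b)$ uses the AM--GM inequality, with the first factor read as $1$ if $\rho=l$; $(c)$ uses $(1+\frac\rho{l-\rho})^{l-\rho}\leq e^\rho$ and $R\geq1$; and $(d)$ uses $R^l\leq(l/4)^le^{20\sqrt l}$.

Next, we have $3\sqrt l\,x\geq l^x$ for $l^{-1/2}\leq x\leq\frac12$. Indeed, $l^x$ is convex in $x$, the inequality is clear at $x=\frac12$, and at $x=l^{-1/2}$ it follows from $l^{1/\sqrt l}\leq e^{2/e}<3$. Put $\sigma=\sum_{j=1}^lx_j=l-t$. Since $\sum_{j\in\mathcal I}x_j\leq\sqrt l$, we get $\prod_js_j\geq l^{\sigma-\sqrt l}$. Together with \eqref{eq:G}, this gives
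\[
(\det\mb C)^2\leq\Big(\frac l4\Big)^ll^{-\sigma}e^{O(\sqrt l\ln(2l))}.
\]
Finally,
\[
\Big(\frac l4\Big)^ll^{-\sigma}=\Big(\frac t4\Big)^t4^{-\sigma}\Big(1+\frac\sigma t\Big)^t\leq\Big(\frac t4\Big)^t\Big(\frac e4\Big)^\sigma\leq\Big(\frac t4\Big)^t .
\]
Since $l\leq2t$, taking logarithms proves the lemma.\hfill$\blacksquare$

\end{document}
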